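\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact count of the Husimi zeros at a nonlinear resonance\\ and the limit of the universal wave function structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear resonance of order $r$ produces avoided crossings between states whose quantum numbers differ by $lr$. Numerical work has suggested a universal rule: at the center of the crossing, the Husimi functions of the two states have $l-1$ and $l$ zeros in each island. We study this rule for the pendulum Hamiltonian of the resonance and prove an exact oscillation theorem. For every coupling, detuning and value of $\hbar$, the $k$th eigenstate has exactly $k$ zeros between the lines of constant angle through consecutive unstable points. The numbers $l-1$ and $l$ are therefore exact, but the zeros need not lie in the islands. In the semiclassical limit they leave at a sharp energy above the separatrix, which we find explicitly. At fixed $\hbar$ and coupling, the number kept by an island grows only as $\ln l$.
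\end{abstract}
\maketitle

\noindent
{\bf Introduction:}
A small perturbation of an integrable system replaces a rational torus by a chain of $r$ islands, separated by the points of an unstable periodic orbit. Near the chain the motion is, to leading order, that of a pendulum \cite{LL}. In the quantum spectrum the chain gives rise to avoided crossings (ACs) \cite{ozorio} between states whose quantum numbers differ by $\Delta n=lr$ \cite{RAT}.

The eigenstates at these ACs have a simple pattern of Husimi zeros. For $l=1$ the zeros of one state lie at the unstable points and those of the other at the stable points \cite{PB}. Wisniacki \cite{W} examined the Harper map up to $l=4$ and proposed what we shall call the {\it island rule}: at the center of the AC one state has $l-1$ zeros in each island and the other has $l$. The splittings and the shapes of such states were later studied in the standard map with an integrable approximation of the resonance \cite{WS}. See also Refs.~\cite{ABB,shudo}.

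The existing explanation of such patterns is asymptotic. WKB theory in the Bargmann representation \cite{voros} places the zeros on curves \cite{LV,NV} and relates the number enclosed by a torus to the quantum number \cite{LV,korsch}. Zeros on a cylindrical phase space are studied in Refs.~\cite{bahr,fabre}, and their condensation on an axis has been observed for double wells \cite{KJ}. To our knowledge, neither a count valid at finite $\hbar$ and arbitrary coupling nor the range of validity of the island rule has been established.

In this letter we obtain both for the pendulum. Theorem~1 gives the numbers $l-1$ and $l$ with no small parameter, provided the zeros are counted in the whole angular cell that contains the island. Theorem~2 gives the sharp semiclassical condition for them to lie in the island itself. Theorem~3 shows that the island rule fails at large $l$ for every $\hbar$ and every coupling. We also identify a limit in which these zeros are those of exact eigenstates of the standard map.

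\vspace{0.5cm}
\noindent
{\bf The model:}
We consider the resonance Hamiltonian
\[
H_{r:s}=\frac{(I-I_{r:s})^2}{2\mu}-2V\cos r\theta ,\qquad \mu,V>0 .
\]
Put $x=r\theta$ and $m=(I-I_{r:s})/r\hbar$. The states coupled by the resonance form a ladder $m\in\mathbb Z+\nu$, where $\nu$ is the detuning. In units of $r^2\hbar^2/2\mu$ the Hamiltonian acts on $\psi=\sum c_me^{imx}$ as
\begin{equation}
H=-\partial_x^2-g\cos x,\qquad g=4\mu V/r^2\hbar^2 .
\end{equation}
Its eigenvalues $E_0<E_1<\dots$ are simple. We take the eigenvectors $c^{(k)}$ real and normalized in $\ell^2$. By the oscillation theorem for Jacobi matrices \cite{teschl}, the sequence $c^{(k)}$ has exactly $k$ changes of sign.

The center of the AC with $\Delta n=lr$ is at $2\nu\equiv l \pmod 2$, where the unperturbed levels $m=\pm l/2$ are degenerate. The two states involved are $k=l-1$ and $k=l$. They satisfy $c_{-m}=(-1)^kc_m$.

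We use Gaussian coherent states on the action-angle cylinder \cite{bahr}. The Husimi function is proportional to $|u|^2$, where
\begin{align}
u(x,p)&=\sum_m c_me^{-(p-hm)^2/2h}e^{imx}\nonumber\\
&=e^{-p^2/2h}F(x-ip),\label{u}\\
F(z)&=\sum_m c_me^{-hm^2/2}e^{imz}.\label{F}
\end{align}
Its zeros are those of the entire function $F$, counted with multiplicity. The width $h>0$ is arbitrary. The choice $h=r^2\hbar/2I_{r:s}$ reproduces the spread in action of an oscillator coherent state on the resonant torus.

Define $G=h^2g$ and $\eps=h^2E$. With the above choice, $G=r^2\mu V/I_{r:s}^2$ does not depend on $\hbar$. The classical energy is $p^2-G\cos x$. The {\it cell} is the strip $|x|<\pi$, and the {\it island} is its subset
\[
|p|<\sqrt{2G}\cos(x/2).
\]
The lines $x=\pm\pi$ pass through the unstable points.

\vspace{0.5cm}
\noindent
{\bf Method:}
Let $\mathcal N(c)$ be the number of zeros of $F$ in the cell, and $\mathcal S(c)$ the number of sign changes of $c$. The first lemma bounds $\mathcal N$ from both sides. It adapts Laguerre's theorem on zero decreasing multipliers \cite{CC} and Descartes' rule. The passage from a heat flow to eigenfunctions, for which we shall use it, goes back to Sturm \cite{sturm}.

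\begin{lemma}
Let $c\ne0$ be a real sequence in $\ell^2$.

(a) If $c$ is supported on $k+1$ consecutive sites, then $\mathcal N(e^{-sH}c)\le k$ for all $s>0$.

(b) In all cases, $\mathcal S(c)\le\mathcal N(c)$.
\end{lemma}

\begin{proof}
The variable $\zeta=e^{iz}$ maps the cell one-to-one onto $\Omega=\mathbb C\setminus(-\infty,0]$.

(a) The Laurent polynomial $q=\sum c_m\zeta^{m-\nu}$ has at most $k$ zeros in $\Omega$. Replace $c_m$ by $(m+\beta)c_m$, with $-\beta$ real and outside the convex hull of the support. The total number of zeros in $\mathbb C\setminus\{0\}$ does not change. On the negative axis the new zeros are the critical points of $|\zeta|^{\nu+\beta}q$, which tends to zero at one end of that axis. By Rolle's theorem the number of negative zeros does not decrease. So the number in $\Omega$ does not increase.

Since $e^{-tm^2}=\lim_n(1-tm^2/n)^n$, Hurwitz's theorem gives the same conclusion for the multiplier $e^{-tm^2}$, $t>0$. It also holds for multiplication by $(1+a\zeta)(1+a/\zeta)$, $a>0$. For $a=sg/2n$ this factor is $e^{(s/n)g\cos x}+O(n^{-2})$. By Trotter's formula,
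\[
\big[e^{-sm^2/n}(1+a\zeta)(1+a/\zeta)\big]^nc\longrightarrow e^{-sH}c
\]
in $\ell^2$. The last multiplier $e^{-hm^2/2}$ turns this into locally uniform convergence in $\zeta\ne0$, and Hurwitz's theorem gives (a).

(b) We may assume that $\mathcal N(c)$ is finite. The function $f(\zeta)=e^{-i\nu z}F(z)$ satisfies $\ln|f|\le C(1+\ln^2|\zeta|)$, so it has order zero at $0$ and at $\infty$. Its Hadamard factorization is
\begin{equation}
f=\zeta^nQ(\zeta)\prod_j(1+\alpha_j\zeta)\prod_j(1+\beta_j/\zeta).
\label{had}
\end{equation}
Here $\alpha_j,\beta_j>0$ are summable and $Q$ is a real polynomial of degree $\mathcal N(c)$. The coefficients of $Q$ have at most $\mathcal N(c)$ sign changes. This number cannot be increased by any of the other factors, or by passing to the limit.
\end{proof}

To locate the zeros we use the eigenvalue equation, which for $F$ reads
\begin{multline}
-h^2F''-\tfrac G2e^{-h/2}\big[e^{iz}F(z+ih)\\
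+e^{-iz}F(z-ih)\big]=\eps F .
\label{eq}
\end{multline}
Its symbol is $\sigma(z,P)=P^2-G\cos(z+iP)$, and we write $\sigma_P=\partial\sigma/\partial P$. The next lemma turns a crude upper bound on $F$ into the WKB form of Ref.~\cite{voros}, which has no zeros.

\begin{lemma}
Let $\Gamma$ be a smooth compact arc and $\Gamma_d$ its $d$-neighborhood, on a covering surface if necessary. Let $W$ be holomorphic near $\Gamma$, with $\sigma(z,W')=\eps$ and $\sigma_P\ne0$. For a solution of Eq.~\eqref{eq} put $f=\sigma_P^{1/2}e^{-iW/h}F$. There are $C,\kappa>0$ such that, for each small $d$, all sufficiently small $h$ and all $z,z_0\in\Gamma_{d/2}$,
\[
|f(z)-f(z_0)|\le Ch|f(z_0)|+e^{-\kappa d/h}\sup_{\Gamma_d}|f| .
\]
The constants are locally uniform in $\eps$.
\end{lemma}

\begin{proof}
Write $F=e^{iW/h}f_0$ and $P=W'$. Then
\[
iW(z\pm ih)/h=iW/h\mp P-ihP'/2+O(h^2).
\]
In Eq.~\eqref{eq} the terms of order one cancel, and those of order $h$ add up to $-ih[\sigma_Pf_0'+\frac12(\sigma_P)'f_0]=-ih\sigma_P^{1/2}f'$. Taylor's formula therefore gives
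\[
|f'(z)|\le Ch\max_{|w-z|\le h}\big(|f|+|f'|+|f''|\big)(w).
\]
Let $M(\rho)=\sup_{\Gamma_\rho}|f'|$ for $\rho\ge d/2$. On $\Gamma_\rho$ we have $|f|\le|f(z_0)|+CM(\rho)$ and, by Cauchy's inequality, $|f''|\le M(\rho+Lh)/(Lh)$. For a large fixed $L$ and small $h$ it follows that
\[
M(\rho)\le Ch|f(z_0)|+\tfrac12M\big(\rho+(L+1)h\big).
\]
Iterate from $\rho=d/2$ up to $3d/4$, use $M(3d/4)\le(4/d)\sup_{\Gamma_d}|f|$, and integrate $f'$.
\end{proof}

We apply this first near a classical torus. Fix $G$, let $h\to0$, and keep $\eps$ in a compact subset of $(-G,\infty)\setminus\{G\}$. At the center of an AC we multiply $\psi$ by a phase to make it real. Then $F(\bar z)=\overline{F(z)}$ and $F(-z)=\pm F(z)$.

Let $\gamma$ be the curve $p^2-G\cos x=\eps$, drawn in the plane $z=x-ip$. For $\eps>G$ we take its branch $p>0$. On $\gamma$ the value $P=p$ solves $\sigma=\eps$, and $\sigma_P=2p+iG\sin x$ is the classical velocity $\dot z\neq0$. So $P$ extends holomorphically to a neighborhood of $\gamma$. The functions $\re(iW)$ and $p^2/2$ have the same gradient on $\gamma$. We fix the constant in $W$ so that they differ by $O(d^2)$ at distance $d$ from $\gamma$.

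Equation~\eqref{u} gives $|u|\le Ch^{-1/4}$ and $\|u\|^2=2\pi\sqrt{\pi h}$, where the norm is that of $L^2$ on the cell. It also gives
\[
\|(p^2-G\cos x-\eps)u\|\le C\sqrt h\,\|u\|,
\]
because replacing the factor $p^2$ by $h^2m^2$, or shifting $m$ by one in the Gaussian, causes a relative error $O(\sqrt h)$. Half of $\|u\|^2$ thus lies within $O(\sqrt h)$ of the energy curve, in a set of area $O(\sqrt h)$. Hence $|f(z_0)|\ge1/C$ at some point $z_0$ that close to $\gamma$. Since $\sup_{\Gamma_d}|f|\le Ch^{-1/4}e^{Cd^2/h}$, Lemma~2 with small $d$ yields
\begin{equation}
F=A_h\,\sigma_P^{-1/2}e^{iW/h}\,[1+O(h)],\qquad |A_h|\ge 1/C,
\label{wkb}
\end{equation}
in a fixed neighborhood of $\gamma$.

We also use the Bohr--Sommerfeld rules \cite{olver,WK}:
\begin{align}
\oint_\gamma p\,dx&=2\pi h\,[k+\tfrac12+o(1)] &&(\eps<G),\label{bs1}\\
\int_{-\pi}^{\pi}p\,dx&=\pi h\,[l+o(1)] &&(\eps>G).\label{bs2}
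\end{align}

\vspace{0.5cm}
\noindent
{\bf Results:}
We begin with the exact count. Its analogue for $\psi$ itself belongs to the classical theory of the complex zeros of Mathieu functions \cite{hille}, which rests on a second order differential equation rather than on the nonlocal Eq.~\eqref{eq}.

\begin{theorem}
For all $g>0$, $h>0$, $\nu\in\mathbb R$ and $k\ge0$, the $k$th eigenstate has exactly $k$ zeros in the cell. Its other zeros are simple and lie on the lines $x\equiv\pi \pmod{2\pi}$.

In particular, the two states of an AC with $\Delta n=lr$ have $l-1$ and $l$ zeros in each cell throughout the crossing. At its center the lower state vanishes at the unstable points and the upper state does not.
\end{theorem}

\begin{proof}
Choose a real $c\neq0$ supported on $k+1$ consecutive sites and orthogonal to $c^{(0)},\dots,c^{(k-1)}$. Let $j\ge k$ be the first index with $\langle c^{(j)},c\rangle\ne0$. As $s\to\infty$, the vector $e^{sE_j}e^{-sH}c$ tends to a nonzero multiple of $c^{(j)}$. Lemma~1 and Hurwitz's theorem give
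\[
k\le j=\mathcal S(c^{(j)})\le\mathcal N(c^{(j)})\le k .
\]
So $j=k$ and $\mathcal N(c^{(k)})=k$.

Suppose that $F$ has a zero $z_0$ of order $n\ge2$ with $\re z_0=\pi$. Keep $c^{(k)}$ fixed and lower $h$ by $\delta$. Since $\partial_hF=F''/2$,
\[
\delta^{-n/2}F_{h-\delta}(z_0+\sqrt\delta\,w)\longrightarrow {\rm const}\cdot e^{-\partial_w^2/2}w^n .
\]
The limit is a Hermite polynomial and has a nonzero real root. Thus a zero leaves the line while the $k$ zeros in the cell persist. This contradicts the count at $h-\delta$.

At the center of the AC, $F(2\pi-z)=(-1)^{k+l}F(z)$. For $k=l-1$ this forces $F(\pi)=0$. For $k=l$ a zero at $\pi$ would be multiple, which is excluded.
\end{proof}

For fixed $l$, the island rule follows in three limits. As $g\to0$, $F$ tends to a multiple of $\cos(lz/2)$ or $\sin(lz/2)$. As $h\to0$ at fixed $g$, it tends to $\psi$. In both cases the limit has $k$ simple zeros on $(-\pi,\pi)$. As $h\to0$ at fixed $G$, the state becomes the $k$th oscillator state of the well, and $F(\sqrt h\,z)$, normalized, tends to a Gaussian times a polynomial of degree $k$. Each time we obtain $k$ zeros in the island, and Theorem~1 excludes any others.

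We now let $l$ grow. Define
\begin{equation}
\eps_*=\max_{\eta\ge0}\big[(\eta+\sqrt{2G})^2-G\cosh\eta\big].
\label{star}
\end{equation}
The bracket equals $G$ at $\eta=0$ and increases there, so $\eps_*$ lies above the separatrix energy $G$.

\begin{theorem}
Fix $G>0$ and let $h\to0$. Take either state $k\in\{l-1,l\}$ at the center of an AC, with $h^2E_k\to\eps_0>-G$ and $\eps_0\ne G$.

(a) If $\eps_0<\eps_*$, then for all small $h$ the island contains all $k$ zeros of the cell.

(b) If $\eps_0>\eps_*$, the number of these zeros outside the island is
\begin{equation}
\frac2{\pi h}\int_{\sqrt{2G}}^{b}\xi(y)\,dy+o(1/h),
\label{out}
\end{equation}
which is a positive fraction of $l$. Here
\[
b=\min_{\eta\ge0}\big[\sqrt{\eps_0+G\cosh\eta}-\eta\big],
\]
and $\xi(y)$ is the real part of the unique root of $(y-ix)^2-G\cos x=\eps_0$ with $0<\re x<\pi$, $\im x>0$.
\end{theorem}

\begin{proof}
{\it Step 1: trapped states.} Let $\eps_0<G$. The curve $\gamma$ lies in the island, and $\sigma_P=\dot z$ turns once along it. By Eqs.~\eqref{wkb} and \eqref{bs1}, the number of zeros enclosed by $\gamma$ is
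\[
\frac1{2\pi h}\oint_\gamma p\,dx-\frac12+o(1)=k+o(1).
\]
It equals $k$ for small $h$, which proves (a) in this case.

From now on $\eps_0>G$. The objects below depend continuously on $\eps$, and we suppress this dependence. Note that $b-\sqrt{2G}$ has the sign of $\eps_0-\eps_*$.

{\it Step 2: the saddle point.} Write $x=\xi+i\eta$. On the half strip $0\le\xi\le\pi$, $\eta\ge0$, put
\[
P=\sqrt{\eps+G\cos x},\quad S=\int_0^xP\,dx,\quad Z=x-iP ,
\]
with $\re P\ge0\ge\im P$. The only turning point is $\pi+i\eta_0$, where $\cosh\eta_0=\eps/G$. The function $\im S$ extends evenly and $2\pi$-periodically in $\xi$. Let
\[
B=\{z=c-iy:\ 0<c<\pi,\ 0\le y<P(c)\},
\]
and let $R$ be the part $\eta\le T$ of the half strip. On its top side $P\simeq\sqrt{G/2}\,e^{(T-i\xi)/2}$. We fix $T$ so large that $\re Z<0$ there for $\xi>0$, and $P(iT)>T+P(0)$.

For $z\in B$, follow $Z-z$ counterclockwise around $\partial R$. Its imaginary part is negative on $[0,c]$. Its real part is positive from there up to $\pi+i\eta_0$. Its imaginary part is positive on the rest of the right side. Its real part is negative on the top and left sides. The winding number is one, so $Z(x)=z$ has exactly one root $x(z)$ in $R$, and this root is simple. Define
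\[
iW(z)=iS(x)-\tfrac12(x-z)^2\big|_{x=x(z)},\qquad U=\re(iW).
\]
Then $W'=P(x(z))$, $\sigma(z,W')=\eps$ and $\sigma_P=2PZ'\neq0$. Near $\gamma$ this is the phase in Eq.~\eqref{wkb}.

On the right side, below the turning point, $\re Z=\pi$ and $\im Z=\eta-\sqrt{\eps-G\cosh\eta}$ rises from $-P(\pi)$ to $\eta_0$ with positive derivative. On the left side, $\re Z=0$ and $\im Z=\eta-\sqrt{\eps+G\cosh\eta}$ is strictly concave and rises from $-P(0)$ to its maximum $-b$. By local inversion and reflection, $W$ therefore continues, with $\sigma_P\ne0$, to a neighborhood of $\pi$ and to
\[
D=\{c-iy:0<y<P(c)\}\setminus\{c\in2\pi\mathbb Z,\ y\le b\}.
\]
On $D$ the function $U$ is even and periodic in $c$.

For $c=0$ and $0\le y<b$, the function $Z-z$ still has no zero on $\partial R$. So the root persists in the interior of $R$. It is the root in statement (b), and $\xi(y)>0$.

{\it Step 3: the contour.} Fix $z\in B$ and put $v(x)=\re[iS-(x-z)^2/2]$. We construct a contour from $-\infty$ to $+\infty$ in $\eta\ge0$ on which $v\le U(z)$.

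The descent field of $v$ is $(\re(Z-z),-\im(Z-z))$. On horizontal lines $\re P$ decreases with $\xi$, and on the right side $\re Z$ does not increase with $\eta$. Hence the field points out of $R$ on exactly two disjoint arcs. The first is the left side with an adjacent piece of the top. The second is a lower piece of the right side, together with a possibly empty piece of the bottom on which $\xi>c$.

Both descending trajectories from $x(z)$ reach $\partial R$, since there is no other critical point. Suppose they arrive at the closure of the same arc. With a piece of that arc they then enclose an ascending trajectory. The latter cannot cross them, because $v>U(z)$ on it. It cannot reach the arc, where the ascent field points inward, and it cannot stay in $R$ forever. This is impossible, so one trajectory arrives at each arc.

If the first one ends on the top side, continue it leftward to $\xi=0$. This lowers $v$. If the second ends on the bottom, continue it along the real axis to $+\infty$. Otherwise it ends on the right side. If it ends at or above the turning point, move down that side, which lowers $v$, and pass the turning point on a small semicircle in $R$. Then follow the level curve of $\im S$ to $+\infty$. This curve is highest at odd multiples of $\pi$, and along it
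\begin{equation}
v={\rm const}-\tfrac12(\xi-c)^2+\tfrac12(\eta+y)^2 .
\label{level}
\end{equation}
So $v$ stays below its initial value and tends quadratically to $-\infty$. Finally, add the mirror image of this half contour, on which $v(-\bar x)=v(x)-2c\xi\le v(x)$.

{\it Step 4: no zeros in $D$.} Let $\varphi$ solve $H\varphi=E\varphi$ with the Cauchy data of $P^{-1/2}e^{iS/h}$ at $iT$. Consider a path of length $L$ from $iT$ that keeps away from turning points and on which $\im S$ does not increase. The Liouville--Green theorem \cite{olver} states that at its end $\varphi=P^{-1/2}e^{iS/h}$ up to a relative error $O(e^{Ch(1+L)}-1)$. Every point of our contours is reached by such a path: go down the imaginary axis, and then move horizontally or along a level curve of $\im S$.

Put $\varphi^*(x)=\overline{\varphi(\bar x)}$. Since $\psi$ is real and normalized, $\psi=a\varphi+\bar a\varphi^*$ with $a=O(1)$. Equation~\eqref{F} is a Gaussian convolution of $\psi$, so $F=J+J^*$, where
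\[
J(z)=\frac a{\sqrt{2\pi h}}\int_{\mathbb R}\varphi(x)\,e^{-(x-z)^2/2h}\,dx .
\]
Deforming to the contour of Step~3 gives $h\ln|J|\le U+o(1)$, locally uniformly in $B$.

To bound $|J^*(c-iy)|=|J(c+iy)|$, use the contour of the real point $c$. Replacing $c$ by $c+iy$ changes $v$ by $y^2/2-y\eta\le y^2/2$. Hence
\[
h\ln|J^*(c-iy)|\le U(c)+y^2/2+o(1).
\]
But $\partial_yU(c-iy)=\re P=y+\im x(z)>y$, so the right side is at most $U(c-iy)+o(1)$.

Thus $h\ln|F|\le U+o(1)$ in $B$. By symmetry the bound holds in $D$ off the lines $c\in\pi\mathbb Z$. It extends across these lines by the mean value inequality, since $h\ln|F|$ is subharmonic and locally bounded above uniformly in $h$. Now apply Lemma~2 along arcs in $D$ that start near $\gamma$. It shows that Eq.~\eqref{wkb} holds locally uniformly in all of $D$. Compact subsets of $D$ are therefore free of zeros for small $h$.

{\it Step 5: the unstable point.} For $z=\pi$ the saddle is $\pi+i\eta_\pi$, with $0<\eta_\pi<\eta_0$ and $W'(\pi)=\eta_\pi$. By Eq.~\eqref{level}, $v$ has a strict nondegenerate maximum there along the level curve of $\im S$. The saddle point method then gives $J={\rm const}\cdot\sigma_P^{-1/2}e^{iW/h}[1+O(h)]$ in a fixed disc about $\pi$. In a smaller disc,
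\[
(\ln J/J^*)'=\frac ih\,(W'+W'^*)+O(1)
\]
is close to $2i\eta_\pi/h$ in relative terms. So $|J/J^*|$ is strictly monotone on vertical lines and equals one only on the real axis. All zeros of $F=J+J^*$ in this disc are real.

{\it Step 6: counting.} By Eqs.~\eqref{wkb} and \eqref{bs2} and the argument principle, $F$ has exactly $l$ zeros per period between $\gamma$ and $\bar\gamma$. By Steps 4 and 5, the only one that can lie on $\re z=\pi$ is $\pi$ itself. By Theorem~1 it is present exactly when $k=l-1$. So all $k$ zeros of the cell lie between the two tori. By Step~4 they approach the cross
\[
[-\pi,\pi]\ \cup\ i[-b,b],
\]
whose vertical arm is absent if $b<0$, and those near $\pm\pi$ are real. If $b<\sqrt{2G}$, the cross lies in the island except for the points $\pm\pi$. This proves (a).

Between the tori, $h\ln|F|$ converges off the cross to $U$, extended evenly in $y$. By compactness of subharmonic functions \cite{hormander} it converges in $L^1_{\rm loc}$. Therefore $h$ times the counting measure of the zeros tends weakly to $\Delta U/2\pi$. As $c\to0^+$ on the vertical arm, $\partial_cU=-\im P\to\xi(y)$. The normal derivative jumps by $2\xi(y)$, so the limiting density is $\xi(|y|)/\pi$. Integrating over $\sqrt{2G}<|y|<b$ gives Eq.~\eqref{out}.
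\end{proof}

The failure of the island rule does not require small $\hbar$.

\begin{theorem}
Fix any $g,h>0$ and let $l\to\infty$. At the center of the AC each of the two states has $(4/h)\ln l+O(1)$ zeros in the island.
\end{theorem}

\begin{proof}
We have $|E-l^2/4|\le g$. With $\Lambda=2E/g$,
\[
c_{m+1}=-\Lambda(1-m^2/E)\,c_m-c_{m-1}.
\]
At the first positive site, parity gives $|c_{m-1}|\le|c_m|$. By induction there is a constant $A$ such that $c_m=A(-1)^{m-\nu}\Lambda^m[1+o(1)]$ for $0<m\le\sqrt l$, and $|c_m|\le2|A|(\Lambda+1)^m$ for $0<m\le\sqrt{2E}+1$. Beyond that point $|c_m|$ is convex and tends to zero, so it decreases and the bound persists.

Let $n$ be the site nearest to $h^{-1}\ln\Lambda$. It suffices to treat subsequences on which $h^{-1}\ln\Lambda-n\to\alpha$. Let $F_+$ be the part $m>0$ of Eq.~\eqref{F}, plus $c_0/2$ if that site exists. Then $F(z)=F_+(z)\pm F_+(-z)$. By dominated convergence,
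\begin{align*}
F_+(z)&=A'e^{inz}[\vartheta(z)+o(1)],\\
\vartheta(z)&=\sum_{j\in\mathbb Z}(-1)^je^{-h(j-\alpha)^2/2}e^{ijz},
\end{align*}
locally uniformly. By Jacobi's triple product, $\vartheta$ vanishes only on $\re z\in2\pi\mathbb Z$.

On compact subsets of $\im z<0$ we get $F=A'e^{inz}[\vartheta+o(1)]$. Such sets and their mirror images contain $O(1)$ zeros. By the argument principle, a fixed horizontal strip containing the island has $2n+O(1)$ zeros per period. Away from $\re z\in2\pi\mathbb Z$, the ratio $F_+(z)/F_+(-z)$ has logarithmic derivative $2in+O(1)$ and modulus one on the real axis, so the zeros there are real. Thus all but $O(1)$ zeros in the strip are real or close to the origin, and they lie in the island. Finally, $2n=(4/h)\ln l+O(1)$.
\end{proof}

The same zeros occur in a nonintegrable system. Let $2\nu$ be an integer, $N+2\nu$ even and $\tau=\pi/N$. The operator $\hat U=e^{-i\tau m^2}e^{i\tau g\cos x}$ on $N$-periodic sequences is the quantum standard map with kick strength $2\tau^2g$.

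\begin{proposition}
Fix $g$, $h$ and $k$ with $E_k-\nu^2\notin\mathbb Z$. As $N\to\infty$, $\hat U$ has exact eigenstates whose functions \eqref{F} converge locally uniformly to that of $c^{(k)}$. Their zeros converge accordingly.
\end{proposition}

\begin{proof}
The truncation of $c^{(k)}$ to one period satisfies $\hat Uc=e^{-i\tau E_k}c+O(\tau^2)$. So $\hat U$ has a normalized eigenvector $w$ with eigenvalue $e^{-i\tau\lambda}$, where $\lambda\to E_k$. With $d_m=(e^{i\tau(m^2-\lambda)}-1)/(i\tau)$, it satisfies $\|dw\|\le g$ and
\[
d_mw_m=\tfrac g2(w_{m+1}+w_{m-1})+O(\tau)\quad\text{in }\ell^2 .
\]
Since $m^2-\nu^2$ is an integer, $|d_m|$ is bounded below uniformly. For $3\le L\le|m|\le N/2$ we also have $|d_{m\pm1}-d_m|\ge L$. The sites with $|d_m|\ge L/2$ carry a norm of at most $2g/L$. Every other site with $|m|\ge L$ has two neighbors of that kind, so these sites carry a norm $O(1/L+\tau)$. The vectors $w$ are therefore precompact in $\ell^2$. Every limit solves $Hw=E_kw$, so it is $c^{(k)}$ up to a phase. Dominated convergence in Eq.~\eqref{F} and Hurwitz's theorem finish the proof.
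\end{proof}

Since $E_k$ is analytic and not constant in $g$, the hypothesis excludes only isolated values of $g$.

\vspace{0.5cm}
\noindent
{\bf Final Remarks:}
The island rule combines two statements. The numbers $l-1$ and $l$ come from an exact oscillation theorem. They do not depend on $\hbar$, on the coupling, on the detuning or on the width of the coherent states. The confinement of these zeros to the islands has a limited range. By Theorem~2 and Eq.~\eqref{bs2}, it ends at
\[
l_*\simeq\frac1{\pi h}\int_{-\pi}^{\pi}\sqrt{\eps_*+G\cos x}\,dx ,
\]
whereas an island traps about $4\sqrt{2G}/\pi h$ states. For thin islands, $G\to0$, Eq.~\eqref{star} gives $\eps_*\sim\ln^2(1/G)$, so the rule holds far beyond the trapped states. For thick islands, $G\to\infty$, it gives $\eps_*=G+4+o(1)$, and the rule fails just above the separatrix.

Our theorems concern a resonance with one harmonic, seen with action-angle coherent states. They reach a kicked map only in the limit of Proposition~1, and we make no claim about the Harper map at finite kick strength. Theorem~2 leaves out the limiting energies $\eps_0=\pm G$ and $\eps_0=\eps_*$, although the count of Theorem~1 holds there as well.

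\end{document}
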